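\documentclass[3p,10pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemmaA}{Lemma A}

\newcommand{\Cl}{\mathcal{C}\negthinspace\ell}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\begin{frontmatter}
\title{Distribution of Abelian Extensions up to the Natural Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
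\begin{abstract}
For every global function field and every finite abelian group, we determine the maximal domain of meromorphy of the Dirichlet series counting extensions by conductor. The series is rational for the group of order two and for elementary abelian $2$-groups in characteristic two. In all other cases it has an explicit natural boundary. This yields an asymptotic expansion of the counting function with all secondary terms and with the best possible exponent in the error term.
\end{abstract}
\end{frontmatter}

\section{Main results}

Fix a global function field $F$ of characteristic $p$ with full constant field $\FF_q$, and a finite abelian group $G\neq1$. We write $\ff(E/F)$ for the conductor of an abelian extension inside a fixed algebraic closure, and $\|\mm\|=q^{\deg\mm}$ for the norm of a divisor. We study
$$ C(F,G;X)=|\{E/F:\Gal(E/F)\simeq G,\ \|\ff(E/F)\|\leq X\}| $$
and the Dirichlet series
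$$ \Phi(F,G;s)=\sum_{\Gal(E/F)\simeq G}\|\ff(E/F)\|^{-s}. $$
For $G=C_p^r$, Lagemann \cite[Theorem 1.1]{La1} showed that this series has abscissa of convergence $(1+(p-1)r)/p$, and he continued it meromorphically across a strip of width $1/(2p)$. We determine exactly how far it can be continued, for all $G$.

Write $G=G_p\times G'$, where $p\nmid|G'|$ and $G_p=\prod_{i\geq1}C_{p^i}^{\,r_i}$. Let $M$ be the exponent of $G_p$, so that $M=1$ if $G_p=1$, and put
$$ \tau_G(n)=\sum_{i\geq1}r_i\left(n-\left\lceil\frac n{p^i}\right\rceil\right),\qquad
\sigma(G)=\begin{cases}\max\limits_{1\leq n<M}\tau_G(n)/n&\text{if }G'=1,\\[2mm] \tau_G(M)/M&\text{if }G'\neq1.\end{cases} $$

\begin{theorem}\label{main}
Let $F$ be a global function field of characteristic $p$, and let $G\neq1$ be a finite abelian group.
\begin{itemize}
\item[\textup{(a)}] If $G=C_2$, or if $p=2$ and $G=C_2^r$, then $\Phi(F,G;s)$ is a rational function of $q^{-s}$.
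\item[\textup{(b)}] In every other case, $\Phi(F,G;s)$ continues meromorphically to $\Re(s)>\sigma(G)$, and the line $\Re(s)=\sigma(G)$ is its natural boundary. That is, there is no meromorphic continuation to a neighbourhood of any point of this line.
\end{itemize}
\end{theorem}

For instance, $\sigma(C_p^r)=(p-2)r/(p-1)$. So for odd $p$ the width $1/(2p)$ can be replaced by
$$ \frac1p+\frac r{p(p-1)}, $$
and by nothing larger.

Let $f(t)=\Phi(F,G;s)$ with $t=q^{-s}$. To each pole $\rho$ of $f$ in the disc $|t|<q^{-\sigma(G)}$ we attach the polynomial $P_\rho$ defined by
$$ P_\rho(m)\,\rho^{-m}=-\Res_{t=\rho}\frac{f(t)}{(1-t)\,t^{m+1}}. $$

\begin{theorem}\label{count}
For every $\theta>\sigma(G)$ and $X=q^m$, we have
$$ C(F,G;X)=\sum_{|\rho|\leq q^{-\theta}}P_\rho(m)\,\rho^{-m}+O(X^\theta), $$
where the sum is finite. In case \textup{(b)} of Theorem~\ref{main}, the exponent $\sigma(G)$ is optimal: if $\theta<\sigma(G)$, then no finite sum $\sum_jP_j(m)\rho_j^{-m}$ with $P_j\in\CC[m]$ and $\rho_j\in\CC^\times$ equals $C(F,G;q^m)+O(q^{\theta m})$.
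\end{theorem}

For $p$-groups we can also decide when the expansion terminates, and then measure what is left. Put
$$ \Delta(n)=\sigma(G)\,n-\tau_G(n). $$
If $G$ is a $p$-group with $M\geq3$, the least of the numbers $\Delta(1),\dots,\Delta(M-1)$ is zero. Let $\delta(G)$ be the second least, counted with multiplicity.

\begin{addendum}\label{add1}
Let $G$ be a $p$-group of exponent at least $3$, and let $\delta=\delta(G)$. If $\delta<1$, the poles of $f$ accumulate at every point of the circle $|t|=q^{-\sigma(G)}$. If $\delta\geq1$, there are only finitely many poles $\rho$ inside this circle, and
$$ \Big|\,C(F,G;X)-\sum_\rho P_\rho(m)\,\rho^{-m}\Big|\leq X^{\sigma(G)}\exp\Big(O\big((\log X)^{1/(1+\delta)}\big)\Big) $$
for $X=q^m\to\infty$. The exponent $1/(1+\delta)$ cannot be lowered.
\end{addendum}

\begin{addendum}\label{add2}
Let $p$ be odd and $G=C_p^r$. Then $\delta(G)=r/(p-1)$, so the expansion terminates if and only if $r\geq p-1$. In that case, every pole of $\Phi(F,G;s)$ is a pole of one of the functions
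$$ \zeta_F\big(ps-(p-1)i\big)\quad(1\leq i\leq r),\qquad \frac{\zeta_F\big((p-1)s-(p-2)r\big)}{\zeta_F\big(2(p-1)s-2(p-2)r\big)}, $$
where $\zeta_F$ is the zeta function of $F$.
\end{addendum}

As an example, take $p=3$ and $G=C_3^2$. The continuation in \cite{La1} reaches $\Re(s)>3/2$. The full expansion has $X$-exponents among $5/3$, $3/2$, $4/3$ and $9/8$, and its remainder is at most $X\exp(O(\sqrt{\log X}))$.

Section 2 contains a consequence for discriminants and a comparison with earlier work, and Section 3 fixes notation. In Section 4 we count extensions with given module. In Section 5 we write $f$ as a finite combination of Euler products and continue each of them. Section 6 examines a single Euler product near its boundary. Section 7 excludes cancellation between different products and proves Theorem~\ref{main}. Theorem~\ref{count} and the addenda follow in Section 8. The appendix supplies a multiplicity estimate.

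\section{Consequences for discriminants and earlier results}

A cyclic extension of prime degree $\ell$ and conductor $\ff$ has discriminant $\ff^{\ell-1}$. Its discriminant series is therefore $\Phi(F,C_\ell;(\ell-1)s)$, and Theorem~\ref{main} gives the following.

\begin{cor}
Let $\ell$ be an odd prime. The Dirichlet series counting $C_\ell$-extensions of $F$ by discriminant has natural boundary $\Re(s)=(p-2)/(p-1)^2$ if $\ell=p$, and $\Re(s)=0$ otherwise.
\end{cor}

We do not treat discriminants for groups of composite order. Their leading asymptotics were found by Wright \cite{Wr} for $p\nmid|G|$ and by Potthast \cite{Po} for $G=C_p^r$.

For conductors, Lagemann extended his theorem to abelian $p$-groups in \cite{La2}, with a strip of width $1/(2M)$. The treatment of Selmer groups in that paper needs a correction, which was pointed out by Gundlach \cite{Gu2}; we do not rely on it. He \cite{He} obtained the leading asymptotics for all finite abelian groups, also with local conditions, from a continuation slightly beyond the abscissa of convergence. Thus the leading term in Theorem~\ref{count} is known. The closest predecessor of Theorem~\ref{main} is the following.

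\begin{theorem*}[Gundlach {\cite[Section 5]{Gu1}}]
If $F$ is a rational function field of characteristic $3$, then $\Phi(F,C_3;s)$ continues meromorphically to $\Re(s)>1/2$, and its zeros and poles accumulate at every point of the line $\Re(s)=1/2$.
\end{theorem*}

Gundlach also notes the rationality for $C_2$ over rational function fields of characteristic $2$. He remarks, without giving a proof, that $C_2$ is the only group of order prime to $p$ for which the series continues to the whole plane. If one counts by the last ramification jump instead of the conductor, the series is rational for all abelian $p$-groups \cite{Gu1,Gu2}.

Several of our tools are standard. The decomposition into Euler products follows \cite{Wr,La1}, and the local counts appear in \cite{La2,Gu1}. Factoring an Euler product into infinitely many zeta or $L$-functions is the method of Estermann \cite{Es}, Dahlquist \cite{Da} and Kurokawa \cite{Ku}; see \cite{Al} for a survey. For Euler factors depending polynomially on the prime, boundaries produced by accumulating zeros or poles are studied in \cite{dSW,BS}.

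Two further difficulties arise here. First, there may be no zeros or poles to accumulate. This happens already for the principal Euler product of $C_3^r$ with $p=3$ and $r\geq2$. We then detect the boundary by rapid growth near roots of unity (Proposition~\ref{growth}). Second, several Euler products in the decomposition can share the boundary, and their singularities must be shown not to cancel.

\section{Notations and preliminaries}

Implied constants may depend on $F$, on $G$ and on the Euler product under consideration. We write $Z_F(t)=\zeta_F(s)$. The number $\pi_d$ of primes of degree $d$ satisfies $\pi_d=(1+o(1))q^d/d$. For a prime $\pp$, let $F_\pp$ be the completion, $\FF_\pp\subset F_\pp$ the residue field, and $U_\pp=U_\pp^{(0)}\supseteq U_\pp^{(1)}\supseteq\cdots$ the unit filtration. In an Euler factor at $\pp$ we abbreviate
$$ Q=\|\pp\|,\qquad T=t^{\deg\pp}. $$

A module is an effective divisor $\mm$. Let $\mathbb I$ be the idele group, $U=\prod_\pp U_\pp$, $U^{(\mm)}=\prod_\pp U_\pp^{(v_\pp(\mm))}$ and $U_\mm=U/U^{(\mm)}$. The ray class group is $\Cl_\mm=\mathbb I/F^\times U^{(\mm)}$, and the class group is $\Cl=\mathbb I/F^\times U$. By class field theory, the number of surjections $\Cl_\mm\to G$ is $|\Aut(G)|$ times the number of $G$-extensions with conductor dividing $\mm$.

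The Selmer group $S_k=(F^\times\cap U\mathbb I^k)/F^{\times k}$ is finite, being an extension of $\Cl[k]$ by $\FF_q^\times/\FF_q^{\times k}$. Adjoin to $F$ all $k$-th roots of the representatives of $S_k$, for all $k$ dividing $|G'|$. This gives a finite unramified Galois extension $K/F$. Let $\Gamma$ be its group and $\Fr_\pp\in\Gamma$ a Frobenius element at $\pp$. By Chebotarev's theorem, $\Fr_\pp=1$ for infinitely many $\pp$.

For a virtual character $\chi$ of $\Gamma$, put
$$ \mathcal L(y;\chi,g)=\exp\Big(\sum_{k\geq1}\chi(g^k)\frac{y^k}k\Big),\qquad L(y,\chi)=\prod_\pp\mathcal L(y^{\deg\pp};\chi,\Fr_\pp). $$
The first function is rational in $y$, with zeros and poles at $|\Gamma|$-th roots of unity only. For the second we use Weil's theorem \cite{We}; see also \cite[Chapter 9]{Ro} and \cite[Section 2]{He}. If $\chi$ is irreducible, then $L(y,\chi)$ is rational, its zeros lie on $|y|=q^{-1/2}$, and its poles lie on $|y|=q^{-1}$ or $|y|=1$. The point $y=q^{-1}$ is a pole only for $\chi=1$, and then a simple one. In particular, for any virtual character $\chi$, the order of $L(y,\chi)$ at any point is $O(\max|\chi|)$.

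Call an algebraic number \emph{pure} if all its conjugates have the same absolute value. The zeros and poles of $L(y,\chi)$ occur among those of the zeta function of $K$, so they are pure.

\section{Abelian extensions with given module}

For a subgroup $H\leq G$, we define $H_p$, $H'$, $M_H$ and $\tau_H$ as for $G$.

\begin{prop}\label{tau}
We have $|\Hom(U_\pp/U_\pp^{(n)},H_p)|=Q^{\tau_H(n)}$ for $n\geq1$. Moreover:
\begin{itemize}
\item[\textup{(a)}] $\tau_G(n+M)=\tau_G(n)+\tau_G(M)$, and $\tau_G(n)/n\leq\tau_G(M)/M$ with equality exactly for $M\mid n$.
\item[\textup{(b)}] $\tau_G(n+n')\geq\tau_G(n)+\tau_G(n')+1$ if $n,n'\geq1$ and $n+n'\leq M$.
\item[\textup{(c)}] $\tau_H(n)\leq\tau_G(n)$, and $\tau_H(n)\leq\tau_G(n)-1$ if $H_p\neq G_p$ and $n>M/p$.
\end{itemize}
\end{prop}
\begin{proof}
The $p$-part of $U_\pp/U_\pp^{(n)}$ is $A=U_\pp^{(1)}/U_\pp^{(n)}$. Since $(1+y)^{p^i}=1+y^{p^i}$, we have $|\Hom(A,C_{p^i})|=|A[p^i]|=Q^{n-\lceil n/p^i\rceil}$. This proves the formula.

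Part (a) is immediate from the definition. Part (b) follows from the subadditivity of the ceiling function, which is strict in the term with $p^i=M$. The first claim of (c) follows from the formula. If $n>M/p$ and $M>1$, then $A$ has a cyclic quotient of order $M$. Hence every element of $G_p$ lies in the image of a homomorphism from $A$, which gives the second claim.
\end{proof}

Choose a decomposition $H=\prod_jC_{k_j}$ with prime powers $k_j$, and set $S_H=\prod_jS_{k_j}$. For $x=(x_j)\in S_H$, define
$$ d_\pp(x)=\sup\{n\geq0: x_j\in U_\pp^{(n)}F_\pp^{\times k_j}\text{ for all }j\}. $$
Writing $x=(x_p,x')\in S_{H_p}\times S_{H'}$, we have $d_\pp(x)=\min(d_\pp(x_p),d_\pp(x'))$.

\begin{lemma}\label{ray}
There is a constant $c_H>0$ such that, for all modules $\mm$,
$$ |\Hom(\Cl_\mm,H)|=c_H\,|\Hom(U_\mm,H)|\cdot|\{x\in S_H: v_\pp(\mm)\leq d_\pp(x)\text{ for all }\pp\}|. $$
\end{lemma}
\begin{proof}
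It suffices to treat $H=C_k$. Write a representative of $x\in S_k$ as $uy^k$ with $u\in U$ and $y\in\mathbb I$. Since $U\cap\mathbb I^k=U^k$, the map $x\mapsto u$ is well defined in the sequence
$$ S_k\to U_\mm/U_\mm^k\to\Cl_\mm/\Cl_\mm^k\to\Cl/\Cl^k\to1. $$
The sequence is exact, because $u\in U$ becomes trivial in $\Cl_\mm/\Cl_\mm^k$ precisely when $u\in F^\times U^{(\mm)}\mathbb I^k$. The kernel of the first map is the set in the statement. Comparing orders gives the formula with $c_H=|\Cl/\Cl^k|/|S_k|$.
\end{proof}

\begin{lemma}\label{depth}
Let $x=(x_p,x')\in S_H$.
\begin{itemize}
\item[\textup{(a)}] We have $d_\pp(x')\in\{0,\infty\}$. There is a permutation character $\nu=\nu_{H,x}$ of $\Gamma$ of degree $|H'|$ such that $\nu(\Fr_\pp)=0$ if $d_\pp(x')=0$, and $\nu(\Fr_\pp)=|\Hom(\FF_\pp^\times,H')|$ otherwise.
\item[\textup{(b)}] If $x_p\neq1$, then $d_\pp(x_p)$ is finite for every $\pp$. For almost all $\pp$ it equals a fixed integer $D$ with $1\leq D\leq M/p$.
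\end{itemize}
\end{lemma}
\begin{proof}
(a) If $p\nmid k_j$, then $U_\pp^{(1)}\subset F_\pp^{\times k_j}$, which gives the first claim. Let $\nu$ be the character of the action of $\Gamma$ on the solutions $(y_j)$ of $y_j^{k_j}=x_j$, where $j$ runs over the factors of $H'$. The fixed points of $\Fr_\pp$ are the solutions over $F_\pp$. There are none if $d_\pp(x')=0$, and there are $\prod_j\gcd(k_j,Q-1)$ otherwise.

(b) A nontrivial component of $x_p$ has the form $x_j=y^{D_j}$, where $y\notin F^p$ and $D_j<k_j$ is a power of $p$. As $dy\neq0$, the element $y$ is not a $p$-th power in any $F_\pp$. So $x_j$ lies outside the closed subgroup $F_\pp^{\times k_j}$, and $d_\pp(x_p)$ is finite.

For almost all $\pp$, both $y$ and $dy$ have valuation zero. Then $y=c(1+\varpi)$ with $c\in\FF_\pp^\times$ and a uniformizer $\varpi$, and $x_j=c^{D_j}(1+\varpi^{D_j})$. The $k_j$-th powers in $F_\pp$ are the Laurent series in $\varpi^{k_j}$. Hence $x_j\in U_\pp^{(n)}F_\pp^{\times k_j}$ exactly when $n\leq D_j$. Take $D=\min_jD_j$.
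\end{proof}

\section{Dirichlet series of abelian extensions}

We consider polynomials
\begin{equation}\label{W}
W(g;Q,T)=1+\sum_{n\geq1}w_n(g)\,Q^{i_n}T^n,
\end{equation}
where the $i_n\geq0$ are integers and the $w_n$ are integer-valued virtual characters of $\Gamma$, almost all zero. The \emph{slope} of $W$ is the largest $i_n/n$ with $w_n\neq0$, or $-\infty$ if $W=1$. Put
$$ W_\pp=W(\Fr_\pp;\|\pp\|,t^{\deg\pp})\in\ZZ[t],\qquad\Psi_W=\prod_\pp W_\pp. $$
Let $\mu(H,G)$ be the M\"obius function of the subgroup lattice. We only need $\mu(G,G)=1$.

\begin{lemma}\label{decomp}
We have
\begin{equation}\label{sum}
|\Aut(G)|\,Z_F(t)\,f(t)=\sum_{H\leq G}\ \sum_{x\in S_H}\mu(H,G)\,c_H\,B_{H,x}\,\Psi_{W_{H,x}}
\end{equation}
with nonzero rational functions $B_{H,x}(t)$. If $x_p=1$, then $B_{H,x}=Z_F(q^{\tau_H(M_H)}t^{M_H})$ and
$$ W_{H,x}=1+\nu\sum_{1\leq n<M_H}Q^{\tau_H(n)}T^n+(\nu-1)\,Q^{\tau_H(M_H)}T^{M_H}. $$
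If $x_p\neq1$, then $W_{H,x}=1+\nu\sum_{n=1}^DQ^{\tau_H(n)}T^n$.
\end{lemma}
\begin{proof}
By class field theory and M\"obius inversion, the left side of \eqref{sum} equals
$$ \sum_H\mu(H,G)\sum_\mm|\Hom(\Cl_\mm,H)|\,t^{\deg\mm}. $$
By the results of Section 4, the inner sum is
\begin{equation}\label{raw}
c_H\sum_{x\in S_H}\prod_\pp\Big(1+\nu(\Fr_\pp)\sum_{1\leq n\leq d_\pp(x_p)}Q^{\tau_H(n)}T^n\Big).
\end{equation}
If $x_p=1$, we sum a geometric series by Proposition~\ref{tau}(a), applied to $H$. If $x_p\neq1$, all Euler factors are polynomials, and almost all agree with those of $\Psi_{W_{H,x}}$.
\end{proof}

Now fix $W$ as in \eqref{W} and a rational number $\sigma\geq0$ which is at least its slope. We rescale the variables by
$$ u=q^\sigma t,\qquad z=Q^\sigma T=u^{\deg\pp}. $$
A monomial $Q^iT^n$ becomes $Q^{-\gamma}z^n$, and we call $\gamma=\sigma n-i$ its \emph{defect}. The defects that occur are nonnegative and have bounded denominators. Let $W_0(g;z)$ be the part of $W$ of defect zero, and expand
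$$ \log W=\sum_{\gamma,n}\lambda_{\gamma,n}(g)\,Q^{-\gamma}z^n=\sum_\gamma Q^{-\gamma}\Lambda_\gamma(g;z). $$
For each $n$ only $O(n)$ defects occur. We have $\Lambda_0=\log W_0$ and
\begin{equation}\label{Lambda}
\sum_{\gamma>0}Q^{-\gamma}\Lambda_\gamma=\sum_{k\geq1}\frac{(-1)^{k-1}}k\Big(\frac{W-W_0}{W_0}\Big)^k.
\end{equation}

The coefficients of $\mathcal L(y;\chi,\cdot)=1+\chi y+\cdots$ are virtual characters, as one sees from symmetric and exterior powers. They are rational-valued if $\chi$ is. Removing monomials in order of increasing $n$, we therefore obtain a formal factorisation
$$ W=\prod_{\gamma,n}\mathcal L(Q^{-\gamma}z^n;\chi_{\gamma,n},g) $$
with integer-valued virtual characters $\chi_{\gamma,n}$. Taking logarithms and inverting gives
\begin{equation}\label{chi}
\chi_{\gamma,n}(g)=\sum_{k\mid n}\frac{\mu(k)}k\,\lambda_{\gamma/k,n/k}(g^k),
\end{equation}
where coefficients of monomials that do not occur are zero. Majorising $\log W$ by $-\log(1-\sum_n\max|w_n|z^n)$, we find a constant $A\geq1$ with $\sum_\gamma\max|\chi_{\gamma,n}|\leq A^n$ for all $n$.

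For $N\geq1$, define
\begin{equation}\label{RN}
W_\pp^{(N)}=W_\pp\prod_{\gamma,\ n\leq N}\mathcal L(Q^{-\gamma}z^n;\chi_{\gamma,n},\Fr_\pp)^{-1},\qquad
R_N=\prod_{\gamma,\ n\leq N}L(q^{-\gamma}u^n,\chi_{\gamma,n})\prod_{\deg\pp\leq N}W_\pp^{(N)}.
\end{equation}
The function $R_N$ is rational and has rational Taylor coefficients in $t$, so $R_N\in\QQ(t)$.

\begin{prop}\label{cont}
There is a constant $c>0$ such that $\Psi_W=R_N\exp(h_N)$ for all $N\geq1$, where $h_N$ is holomorphic on $|u|<\exp(-c/N)$ and bounded there independently of $N$. Consequently, $\Psi_W$ is meromorphic in $|u|<1$, and at every point $u_0$ of this disc
\begin{equation}\label{ord}
\ord_{u_0}\Psi_W=\sum_\pp\ord_{u_0}W_\pp+\sum_{\gamma,n}\ord_{u_0}L(q^{-\gamma}u^n,\chi_{\gamma,n}).
\end{equation}
If $t_0$ is pure and $|t_0|<q^{-\sigma}$, then $\Psi_W$ has the same order at all conjugates of $t_0$.
\end{prop}
\begin{proof}
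Take $c\geq\max(2\log(2A),4\log q)$. If $d=\deg\pp>N$ and $|u|<\exp(-c/N)$, then $A|z|\leq\frac12\exp(-cd/(2N))$. Hence
$$ |\log W_\pp^{(N)}|\ll\sum_{n>N}(A|z|)^n\ll\exp(-cd/2)\leq q^{-2d}. $$
So $h_N=\sum_{\deg\pp>N}\log W_\pp^{(N)}$ has the stated properties. Formula \eqref{ord} follows for $N\to\infty$, because the factors $\mathcal L$ have no zeros or poles in $|u|<1$. The last claim follows from $R_N\in\QQ(t)$.
\end{proof}

\section{Euler products near the boundary}

We keep the notation of the last section. The first result is useful when $W_0$ has a root inside the unit circle.

\begin{prop}\label{exp}
Suppose that every $W_\pp$ is positive for $0<u<1$. Let $b>1$ be such that no $W_0(g;z)$ vanishes in $|z|<1/b$. Then there is $b_1\in(1,b)$ such that, at every conjugate of $t_v=q^{-\sigma-1/v}$ with $v\geq1$ an integer,
$$ -\ord\Psi_W=\frac1{|\Gamma|}\sum_{g\in\Gamma}\lambda_{0,v}(g)+O(b_1^v). $$
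As $v$ runs through any infinite set, these conjugates accumulate at every point of the circle $|u|=1$.
\end{prop}
\begin{proof}
Only finitely many defects are less than $1$. For these, $\Lambda_\gamma$ is holomorphic in $|z|<1/b$ by \eqref{Lambda}. So \eqref{chi} gives, for every $\epsilon>0$,
$$ \chi_{\gamma,n}=O(b^{(1+\epsilon)n}),\qquad\chi_{0,v}=\lambda_{0,v}+O(b^{(1+\epsilon)v/2}). $$
Apply \eqref{ord} at $u_0=q^{-1/v}$. The first sum vanishes by positivity. A pair $(\gamma,n)$ contributes to the second sum only if $\gamma+n/v\in\{1/2,1\}$. The pair $(0,v)$ contributes minus the mean of $\chi_{0,v}$. There are $O(1)$ other such pairs, and they satisfy $n\leq c_1v$ with a fixed $c_1<1$. Taking $\epsilon$ small proves the formula at $t_v$, and Proposition~\ref{cont} transfers it to the conjugates.

Write $t_v=p^{-k/k'}$ with $k/k'$ in lowest terms. The polynomial $y^{k'}-p^k$ is irreducible over $\QQ$, so the conjugates are the numbers $\xi t_v$ with $\xi^{k'}=1$. The fractions $k/k'$ are bounded and distinct for distinct $v$. Hence $k'\to\infty$, which proves the last claim.
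\end{proof}

In the rest of this section, all $w_n$ are constants equal to $0$ or $1$, and $W_0=1+z^{n_0}$ with $n_0\geq1$. The $\chi_{\gamma,n}$ are then integers, and the $L$-functions in \eqref{ord} are powers of $Z_F$. We say that $W$ has \emph{type} $\delta>0$ if
$$ W=1+z^{n_0}+Q^{-\delta}V(z)+(\text{terms of defect}>\delta), $$
where $V(\omega)\neq0$ for some root $\omega$ of $1+z^{n_0}$.

\begin{prop}\label{poly}
If $W$ has type $\delta<1$, the poles of $\Psi_W$ accumulate at every point of $|u|=1$.
\end{prop}
\begin{proof}
Let $J\geq1$ be the largest integer with $J\delta<1$. Then $J\delta\geq\max(\delta,1-\delta)\geq1/2$.

By \eqref{Lambda}, the function $\Lambda_\gamma$ vanishes for $0<\gamma<\delta$. For $\gamma\geq\delta$ it is rational, its finite poles are roots of $1+z^{n_0}$, and they have order at most $\gamma/\delta$. Also $\chi_{0,n}=0$ for $n>2n_0$, since $W_0=(1-z^{2n_0})/(1-z^{n_0})$. So \eqref{chi} gives
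\begin{equation}\label{small}
\chi_{\gamma,n}=o(n^{J-1})\quad(0\leq\gamma<J\delta),\qquad\chi_{J\delta,n}=\lambda_{J\delta,n}+o(n^{J-1}).
\end{equation}
Up to terms with poles of lower order, $\Lambda_{J\delta}$ equals $(-1)^{J-1}(V/W_0)^J/J$. Partial fractions give
$$ \lambda_{J\delta,n}=(\psi(n)+o(1))\,n^{J-1},\qquad\psi(n)=\sum_{\omega^{n_0}=-1}a_\omega\,\omega^{-n}, $$
where not all $a_\omega$ vanish. The periodic function $\psi$ is real and not identically zero, and $\psi(n+n_0)=-\psi(n)$. Let $v\to\infty$ in a residue class on which $\psi$ is a positive constant, and consider
$$ u_0=\xi\,q^{-(1-J\delta)/v},\qquad\xi\text{ a primitive $v$-th root of unity}. $$
These points accumulate everywhere on the unit circle, since each arc contains a primitive $v$-th root of unity for all large $v$.

A pair $(\gamma,n)$ contributes to \eqref{ord} at $u_0$ only if $\gamma+(1-J\delta)n/v\in\{1/2,1\}$. There are $O(1)$ such pairs, all with $n\asymp v$. Suppose that $\gamma\geq J\delta$. Then the value must be $1$, so $n\leq v$. The only pole of $Z_F$ of absolute value $1/q$ is $1/q$, so we also need $\xi^n=1$. This forces $(\gamma,n)=(J\delta,v)$. By \eqref{small}, the second sum in \eqref{ord} is therefore $-(\psi(v)+o(1))v^{J-1}$, which is negative for large $v$.

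It remains to see that no $W_\pp$ vanishes at $u_0$. Put $\theta=\sigma+(1-J\delta)/v$ and $i_0=0$. The nonzero summands of $W_\pp$ at $u_0$ are roots of unity times $Q^{i_n-\theta n}$. For large $v$, the rational number $\theta$ differs from the finitely many quotients $(i_n-i_{n'})/(n-n')$. The summands then have pairwise distinct $p$-adic valuations, and their sum is nonzero.
\end{proof}

For larger defects there are only finitely many poles.

\begin{lemma}\label{upper}
Suppose that all terms of $W-1-z^{n_0}$ have defect at least $\delta\geq1$. Then
$$ \Psi_W=\frac{Z_F(u^{n_0})}{Z_F(u^{2n_0})}\,\Theta(u), $$
where $\Theta$ is holomorphic in $|u|<1$ and $\log|\Theta(u)|\leq O\big((1-|u|)^{-1/\delta}\big)$.
\end{lemma}
\begin{proof}
The polynomial $W_\pp$ depends only on $d=\deg\pp$. Write $W_\pp=(1+u^{n_0d})(1+\varepsilon_d(u))$, so that $\Theta=\prod_d(1+\varepsilon_d)^{\pi_d}$. For $|u|=\exp(-\eta)$ we have
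\begin{equation}\label{eps}
|\varepsilon_d(u)|\ll q^{-\delta d}\frac{|u|^d}{1-|u|^d}\leq\frac{q^{-\delta d}}{d\eta}.
\end{equation}
Hence $\sum_d\pi_d|\varepsilon_d|$ converges locally uniformly, and $\Theta$ is holomorphic. For $\eta<1$, define the real number $d_1$ by $q^{\delta d_1}=1/\eta$. Then
$$ \sum_d\pi_d\log(1+|\varepsilon_d|)\ll\sum_{d\leq d_1}q^d(d_1-d+1)+\sum_{d>d_1}\frac{q^{(1-\delta)d}}{d^2\eta}\ll q^{d_1}=\eta^{-1/\delta}.\qedhere $$
\end{proof}

This bound is almost attained near every boundary point. The idea is to approach a root of unity at which $1+u^{n_0d}$ vanishes for $d=\ell$ but for no smaller $d$. At the right distance from it, each of the $\pi_\ell$ primes of degree $\ell$ contributes the same factor of constant size.

\begin{prop}\label{growth}
Let $W$ have type $\delta\geq1$. Then every point of the unit circle is the limit of a sequence $(u_\ell)$, indexed by the large prime numbers $\ell$, such that
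$$ 1-|u_\ell|\asymp q^{-\delta\ell}/\ell,\qquad\log|\Theta(u_\ell)|\geq q^\ell/(2\ell). $$
\end{prop}
\begin{proof}
Fix $\omega$ with $\omega^{n_0}=-1$ and $V(\omega)\neq0$. Put
$$ \Sigma=\begin{cases}\sum\limits_{k\geq3\text{ odd}}V(\omega^k)/k^2&\text{if }\delta=1,\\ 0&\text{if }\delta>1,\end{cases}\qquad\phi(y)=\log|1+yV(\omega)|+\Re(y\Sigma). $$
On at least one half of the imaginary axis we have $\Re(y\Sigma)\geq0$, and there $\phi(y)\to\infty$. By continuity, $\phi\geq1$ on some closed disc $Y$ of positive radius in the open right half-plane.

For a large prime $\ell$, choose $\xi$ with $\xi^\ell=\omega$ and $\xi^{n_0}\neq-1$. The second condition excludes at most $n_0$ of the $\ell$ roots, so $\xi$ can be taken within $O(1/\ell)$ of the given point. Now $-\xi^{n_0}$ is a primitive $\ell$-th root of unity. Hence $\xi^{n_0d}=-1$ exactly when $d$ is an odd multiple of $\ell$. Set
$$ \eta=\frac{q^{-\delta\ell}}{n_0\ell},\qquad u=u_\ell=\xi\exp(-\eta/y)\quad\text{with }y\in Y. $$
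Then $1-|u|\asymp\eta$. As $y$ varies, $u$ covers a region of area $\gg\eta^2$. The polynomials $W_\pp$ with $\deg\pp\leq2\log_q\ell$ have $O(\log^2\ell)$ distinct roots in total. So we can choose $y$ such that $u$ has distance at least $\eta/\ell$ from all of them.

We split $\log|\Theta(u)|=\sum_d\pi_d\log|1+\varepsilon_d|$ into three parts.

\emph{Degrees $d>\ell^3$.} By \eqref{eps}, $|\varepsilon_d|\ll\ell q^{-\delta(d-\ell)}/d=o(1)$, and so $\pi_d|\varepsilon_d|\ll\ell q^\ell/d^2$. These degrees contribute $O(q^\ell/\ell^2)$.

\emph{Degrees $d\leq\ell^3$ which are not odd multiples of $\ell$.} Here $\xi^{n_0d}$ is a $2\ell$-th root of unity other than $-1$, and $u^{n_0d}=\xi^{n_0d}+O(\ell^3\eta)$. Thus $|1+u^{n_0d}|\gg1/\ell$ and $|\varepsilon_d|\ll\ell q^{-d}$. For $d>2\log_q\ell$ we have $\varepsilon_d=O(1/\ell)$, and these degrees contribute $O(\ell\log\ell)$. For $d\leq2\log_q\ell$, the polynomial $W_\pp$ has degree $O(d)$ in $u$ and constant term $1$. Factoring it and using the choice of $y$, we get $|W_\pp|\geq(\eta/(2\ell))^{O(d)}$. Hence $\log|1+\varepsilon_d|=O(d\ell)$, and these degrees contribute $O(\ell^3)$.

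\emph{Degrees $d=k\ell\leq\ell^3$ with $k$ odd.} Uniformly in $k$, we have $u^d=\omega^k+o(1)$ and
$$ 1+u^{n_0d}=1-\exp(-kq^{-\delta\ell}/y)=(1+o(1))\,kq^{-\delta\ell}/y. $$
Consequently,
$$ \varepsilon_d=\frac yk\,q^{-\delta(k-1)\ell}\big(V(\omega^k)+o(1)\big),\qquad\pi_d=(1+o(1))\,\frac{q^{(k-1)\ell}}k\,\pi_\ell. $$
As $1+yV(\omega)$ is bounded away from zero on $Y$, the term $k=1$ contributes $\pi_\ell(\log|1+yV(\omega)|+o(1))$. A term $k\geq3$ contributes
$$ \pi_\ell\,q^{(1-\delta)(k-1)\ell}\,k^{-2}\big(\Re(yV(\omega^k))+o(1)\big). $$

Adding the three parts gives $\log|\Theta(u)|=(\phi(y)+o(1))\,q^\ell/\ell$, and $\phi(y)\geq1$.
\end{proof}

\section{The natural boundary}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}(a)}]
Here every $W_{H,x}$ is $1$ or $1+\chi T$ for a character $\chi$ of order at most two. The corresponding Euler products are $1$ and $L(t,\chi)/Z_F(t^2)$. So $f$ is rational by \eqref{sum}.
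\end{proof}

From now on $G$ is not one of these groups, and $\sigma=\sigma(G)$. Call a pair $(H,x)$ \emph{critical} if $W_{H,x}$ has slope $\sigma$. If $G$ is a $p$-group, then $M\geq3$, and we let $n_0$ be the least $n\geq1$ with $\Delta(n)=0$. In this case $\delta=\delta(G)$ is the minimum of $\Delta(n)$ over $1\leq n<M$, $n\neq n_0$. Proposition~\ref{tau}(b) gives
\begin{equation}\label{super}
0\leq\Delta(n+n')\leq\Delta(n)+\Delta(n')-1\qquad(n,n'\geq1,\ n+n'<M).
\end{equation}
In particular, $2n_0\geq M$.

\begin{lemma}\label{crit}
Every $W_{H,x}$ has slope at most $\sigma$.
\begin{itemize}
\item[\textup{(a)}] Let $G'=1$. Then $W_{G,1}=1+\sum_{n=1}^{M-1}Q^{-\Delta(n)}z^n$. For every other critical pair, $W_{H,x}$ is $1+z^{n_0}$ plus terms of defect at least $\delta+1$.
\item[\textup{(b)}] Let $G'\neq1$. Then $(H,x)$ is critical if and only if $H_p=G_p$, $H'\neq1$ and $x_p=1$. In this case $B_{H,x}=Z_F(u^M)$ and
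$$ W_{H,x}=1+(\nu-1)z^M+\nu\sum_{n=1}^{M-1}Q^{-\Delta(n)}z^n, $$
where $\Delta(n)>0$ for $1\leq n<M$.
\end{itemize}
\end{lemma}
\begin{proof}
By Proposition~\ref{tau}(c), a term of degree $n$ in $W_{H,x}$ has defect at least $\Delta(n)$. If $n>M/p$, then necessarily $x_p=1$, and the defect is at least $\Delta(n)+1$ unless $H_p=G_p$.

If $G'\neq1$, then $n\leq M$. By Proposition~\ref{tau}(a), $\Delta(n)\geq0$ with equality only for $n=M$. Also, $\nu-1$ vanishes identically if and only if $H'=1$. This gives the slope bound and (b).

If $G'=1$, then $\nu=1$ and $n<M$, which gives the slope bound. Let $(H,x)\neq(G,1)$ be critical. A term of defect zero has $M/2\leq n_0\leq n\leq M/p$, so $p=2$ and $n=n_0=M/2$. Terms with $n>n_0$ have defect at least $\Delta(n)+1\geq\delta+1$. For $n<n_0$, inequality \eqref{super} gives $\Delta(n)\geq\Delta(n+n_0)+1\geq\delta+1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}(b)}]
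By \eqref{sum}, Proposition~\ref{cont} and Lemma~\ref{crit}, the function $f$ is meromorphic in $|u|<1$. The noncritical terms of \eqref{sum} have smaller slope, so they are meromorphic in a larger disc. Let $f_0$ be the sum of the critical terms. We have to show that $f_0$ does not continue across any point of $|u|=1$. In Cases 1 to 3 we put $W=W_{G,1}$.

\medskip
\emph{Case 1: $G'=1$ and $\delta=0$.} Here $W_0=1+z^{n_0}+\dots+z^{n_k}$ with $k\geq1$ and $n_0<\dots<n_k<M$. A monic real polynomial with constant term $1$ and no root in $|z|<1$ has all its roots on the unit circle, and is therefore palindromic. For $W_0$ this would give $n_0+n_{k-1}=n_k$, contrary to \eqref{super}. So the least absolute value $1/b$ of a root of $W_0$ is less than $1$.

Take $b_1$ from Proposition~\ref{exp}, and let $b_1<b_2<b$. We claim that $\lambda_{0,v}>b_2^v$ for infinitely many $v$. Otherwise the series $\sum_v(b_2^v-\lambda_{0,v})z^v$ would have eventually nonnegative coefficients and radius of convergence $1/b$. By Pringsheim's theorem, $\log W_0$ would be singular at $z=1/b$. This is impossible, since $W_0(1/b)>0$.

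By Proposition~\ref{exp}, the poles of $\Psi_W$ now accumulate at every point of the circle. The other critical terms have only finitely many poles, by Lemmas~\ref{crit}(a) and~\ref{upper}. So the poles of $f_0$ accumulate at every point of the circle too.

\medskip
\emph{Case 2: $G'=1$ and $0<\delta<1$.} For any $\delta>0$ we have $W_0=1+z^{n_0}$, and $V$ is the sum of the $z^n$ with $n<M$ and $\Delta(n)=\delta$. These exponents are less than $2n_0$, and by \eqref{super} no two of them differ by $n_0$. Hence $1+z^{n_0}$ does not divide $V$, and $W$ has type $\delta$. We apply Proposition~\ref{poly} and conclude as in Case 1.

\medskip
\emph{Case 3: $G'=1$ and $\delta\geq1$.} Again $W$ has type $\delta$. Let $(u_\ell)$ be the sequence of Proposition~\ref{growth} tending to a given boundary point. Any nonzero function $h$ which is meromorphic near that point satisfies $\log|h(u_\ell)|=O(\ell)$. This applies to the rational factors and to the noncritical terms. By Lemmas~\ref{crit}(a) and~\ref{upper}, the critical terms with $(H,x)\neq(G,1)$ have absolute value at most $\exp(O(\ell q^{\ell\delta/(\delta+1)}))$ at $u_\ell$. So the term $(G,1)$ dominates, and for large $\ell$
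\begin{equation}\label{large}
\log|f_0|\geq q^\ell/(3\ell)\quad\text{and}\quad\log|f|\geq q^\ell/(3\ell)\qquad\text{at }u=u_\ell.
\end{equation}
Hence $f_0$ is not meromorphic at the given point.

\medskip
\emph{Case 4: $|G'|=2$.} Then $p$ is odd and $M\geq3$. All critical pairs have $H=G$, so $f_0(0)>0$. If $\Fr_\pp=1$, all of them have the same Euler factor
$$ W_\pp=1+2\sum_{n=1}^{M-1}Q^{-\Delta(n)}z^n+z^M. $$
This polynomial in $z$ is not palindromic, because
$$ \Delta(1)=\sum_ir_i(1-p^{-i})>\sum_ir_ip^{-i}=\Delta(M-1). $$
So it has a root $z_\pp$ with $|z_\pp|<1$. As $\deg\pp\to\infty$, the polynomial tends to $1+z^M$, and therefore $|z_\pp|\to1$.

We claim that $T_\pp=Q^{-\sigma}z_\pp$ is not pure when $\deg\pp$ is large. Its inverse is a root of a monic integer polynomial of degree $M$ with constant term $Q^{\sigma M}$. So the norm of $T_\pp$ lies in $\pm p^{\ZZ}$. If $T_\pp$ were pure, it would follow that $|z_\pp|^{M!}\in p^{\ZZ}$. This is impossible once $|z_\pp|<1$ is close enough to $1$.

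Now let $d=\deg\pp$ be large, and let $u_0$ be any of the $d$ solutions of $u_0^d=z_\pp$. Put $t_0=q^{-\sigma}u_0$. Since $t_0^d=T_\pp$, none of the numbers $q^it_0^n$ with $i\in\ZZ$ and $n\geq1$ is pure. Hence the second sum in \eqref{ord} vanishes, and every critical Euler product has a zero at $u_0$. Thus the zeros of $f_0$ accumulate at every point of the circle. A continuation would force $f_0=0$, which is false.

\medskip
\emph{Case 5: $|G'|\geq3$.} Put $\beta=|G'|-1\geq2$. For a critical pair we have $W_0=1+(\nu-1)z^M$ with $0\leq\nu\leq|H'|$, and $W_\pp\geq1-z^M>0$ for $0<u<1$. So Proposition~\ref{exp} applies with $b=\beta^{1/M}$.

Let $v=kM$ with $k$ odd. Then $\lambda_{0,v}=(\nu-1)^k/k$. We have $|\nu(g)-1|\leq\beta-1$ unless $\nu(g)=|G'|$. Hence, at every conjugate of $t_v$,
$$ -\ord\Psi_{W_{H,x}}=(\kappa_{H,x}+o(1))\,\frac{\beta^k}k,\qquad\kappa_{H,x}=\frac{|\{g\in\Gamma:\nu_{H,x}(g)=|G'|\}|}{|\Gamma|}. $$
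Note that $\kappa_{H,x}>0$ if and only if $H=G$. Let $\kappa$ be the largest of these numbers, and let $\Psi$ be the sum of the $\Psi_{W_{G,x}}$ over the critical pairs attaining it. All these products enter $f_0$ with the same factor $c_GZ_F(u^M)$, and $\Psi(0)>0$.

Express $\Psi$ in terms of a maximal linearly independent subset of its summands. Some coefficient is nonzero, so Lemma~A of the appendix gives
$$ -\ord\Psi\geq(\kappa+o(1))\,\beta^k/k-O(k^6) $$
at every conjugate of $t_v$. For large $k$, this is positive and exceeds the pole orders of all remaining critical terms. Hence $f_0$ has poles at these points, which accumulate everywhere on the circle.
\end{proof}

\section{Distribution of conductors of abelian extensions}

The counting function is related to $f$ by
$$ \sum_{m\geq0}C(F,G;q^m)\,t^m=\frac{f(t)}{1-t}. $$

\begin{proof}[\textbf{Proof of Theorem~\ref{count}}]
Choose $\theta'\in(\sigma(G),\theta)$ such that $f$ has no pole with $q^{-\theta}<|t|\leq q^{-\theta'}$. The integral of $f(t)(1-t)^{-1}t^{-m-1}$ over $|t|=q^{-\theta'}$ is $O(q^{\theta'm})$, and the residue theorem gives the expansion.

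Suppose that a finite sum $\sum_jP_j(m)\rho_j^{-m}$ approximates $C(F,G;q^m)$ within $O(q^{\theta m})$. Then $f(t)/(1-t)$ is a rational function plus a function holomorphic in $|t|<q^{-\theta}$. For $\theta<\sigma(G)$, this contradicts Theorem~\ref{main}(b).
\end{proof}

\begin{proof}[\textbf{Proof of Addendum~\ref{add1}}]
The claim for $\delta<1$ was shown in Cases 1 and 2 above. Let $\delta\geq1$. By Lemmas~\ref{upper} and~\ref{crit}, the function $f$ has finitely many poles in $|u|<1$. Subtracting their principal parts from $f(t)/(1-t)$ leaves a function $\Upsilon(u)=\sum_ma_mu^m$ which is holomorphic in the unit disc. The remainder in question is $a_mq^{\sigma m}$.

The same lemmas give $\log|\Upsilon(u)|\leq O(\eta^{-1/\delta})$ on $|u|=\exp(-\eta)$ as $\eta\to0$. Cauchy's estimate with $\eta=m^{-\delta/(1+\delta)}$ yields $|a_m|\leq\exp(O(m^{1/(1+\delta)}))$.

Suppose that $|a_m|\leq\exp(O(m^\kappa))$ with $0<\kappa<1/(1+\delta)$. Summing the series gives $\log|\Upsilon(u)|\leq O(\eta^{-\kappa/(1-\kappa)})$. At $u_\ell$ we have $\eta\asymp q^{-\delta\ell}/\ell$. Since $\kappa/(1-\kappa)<1/\delta$, the bound is $o(q^\ell/\ell)$ there, which contradicts \eqref{large}.
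\end{proof}

\begin{proof}[\textbf{Proof of Addendum~\ref{add2}}]
For $1\leq n<p$ we have $\tau_G(n)=r(n-1)$ and $\Delta(n)=r(p-1-n)/(p-1)$. So $n_0=p-1$ and $\delta=r/(p-1)$.

Let $r\geq p-1$. Then $\sigma\geq1$, so $1/\zeta_F(s)$ is holomorphic for $\Re(s)>\sigma$. So are the term with $H=1$ and the products \eqref{raw} with $x\neq1$, almost all of whose factors are $1+T$. For $H\simeq C_p^i$ with $i\geq1$ and $x=1$, we have $B_{H,1}=\zeta_F(ps-(p-1)i)$. If $i<r$, the term of degree $n$ in $W_{H,1}$ has defect $\Delta(n)+(r-i)(n-1)\geq1$, so $\Psi_{W_{H,1}}$ converges in $|u|<1$. If $i=r$, Lemma~\ref{upper} gives the remaining quotient of zeta functions.
\end{proof}

\appendix
\section{A multiplicity estimate for sums of Euler products}

The following lemma limits the cancellation in a linear combination of Euler products. Its proof adapts the Wronskian argument used for vanishing sums in function fields, as in \cite{BM}, with Jensen's formula in place of a degree count. We use the notation of Section 5.

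\begin{lemmaA}
Let $\Psi_1,\dots,\Psi_k$ be Euler products attached to polynomials \eqref{W} of slope at most $\sigma$, and suppose that they are linearly independent over $\CC$. Let $\Psi=\sum_ja_j\Psi_j$ with $a_j\in\CC$ and $a_1\neq0$. Then, for $1/2\leq|u_0|<1$,
$$ \ord_{u_0}\Psi\leq\ord_{u_0}\Psi_1+O\big((1-|u_0|)^{-6}\big). $$
\end{lemmaA}
\begin{proof}
Let $\mathcal D=\det(\Psi_j^{(i)}/\Psi_j)_{0\leq i<k,\,1\leq j\leq k}$, with derivatives taken in $u$. It is nonzero by linear independence. Let $\mathcal D^*$ be the same determinant with $\Psi$ in place of $\Psi_1$. Then $\Psi\mathcal D^*=a_1\Psi_1\mathcal D$. The entries in row $i$ of $\mathcal D^*$ have poles of order at most $i$, so
$$ \ord_{u_0}\Psi\leq\ord_{u_0}\Psi_1+\ord_{u_0}\mathcal D+k^2. $$
It remains to bound $\ord_{u_0}\mathcal D$. Take a constant $c$ for which Proposition~\ref{cont} holds for all $\Psi_j$. Choose $N\asymp(1-|u_0|)^{-1}$ with $|u_0|\leq\exp(-3c/N)$.

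Let $\Xi$ be the set of zeros and poles in the $u$-plane of the functions $R_N$ belonging to $\Psi_1,\dots,\Psi_k$. We count them from \eqref{RN}. There are $O(N^2)$ pairs $(\gamma,n)$, and each $L$-factor gives $O(N)$ points. The $W_\pp$ with $\deg\pp\leq N$ form $O(N)$ distinct polynomials of degree $O(N)$. The zeros and poles of the factors $\mathcal L$ satisfy $(q^{-\gamma}u^n)^{d|\Gamma|}=1$ for some $d\leq N$. Hence $|\Xi|=O(N^5)$. The same list shows that $\Xi$ is bounded away from $0$, independently of $N$. All multiplicities are at most $\exp(O(N))$, since there are $O(q^N)$ primes involved and $|\chi_{\gamma,n}|\leq A^N$.

Put $P(u)=\prod_{\xi\in\Xi}(1-u/\xi)$. For each $j$, with the corresponding $R_N$ and $h_N$, we have
$$ \frac{\Psi_j'}{\Psi_j}=\sum_{\xi\in\Xi}\frac{\ord_\xi R_N}{u-\xi}+h_N'. $$
On the disc $|u|\leq\exp(-2c/N)$, Cauchy's estimate gives $h_N^{(i)}=O(N^i)$. By repeated differentiation, the functions $P^i\,\Psi_j^{(i)}/\Psi_j$ with $i<k$ are holomorphic on this disc and bounded by $\exp(O(N^5))$. The same then holds for $P^{k^2}\mathcal D$.

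Since $P(0)=1$, the first nonzero Taylor term of $P^{k^2}\mathcal D$ at $0$ does not depend on $N$. Jensen's formula on the disc therefore gives
$$ \frac cN\,\ord_{u_0}\big(P^{k^2}\mathcal D\big)\leq O(N^5). $$
Hence $\ord_{u_0}\mathcal D\leq O(N^6)$, as required.
\end{proof}

\end{document}
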